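\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A discrete delay is the worst case\\ for negative feedback loops of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regulatory circuits have several stages and a nonlinear feedback, and their delays are rarely known beyond their means. Bernard, and Bernard and Crauste, proved that a scalar linear equation that is stable with a discrete delay stays stable when the delay is spread into a distribution with the same mean and an exponential tail. We prove this for loops with any number of stages and with no condition on the tails. When no stage is unstable by itself, we show that the same optimal bound on the mean delay gives global stability, for every nonlinear negative feedback bounded by the linear one. For a single unstable stage, global stability holds under a bound on the slope of the feedback, and a counterexample shows that this extra hypothesis cannot be dropped.
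\end{abstract}

\section{Introduction}
The negative feedback loop with $n\ge1$ stages,
\begin{equation}\label{eq:loop}
\begin{aligned}
\dot x_1&=-a_1x_1-\int_0^\infty f\bigl(x_n(t-\tau)\bigr)\,d\eta_1(\tau),\\
\dot x_j&=-a_jx_j+\int_0^\infty x_{j-1}(t-\tau)\,d\eta_j(\tau),\qquad 2\le j\le n,
\end{aligned}
\end{equation}
describes a chain of reactions whose end product represses the first one. Examples are the Goodwin oscillator and delayed models of gene expression \cite{goodwin,monk,rw}. The rates $a_j$ are real, $f$ is continuous, and each $\eta_j$ is a probability measure on $[0,\infty)$ with finite mean $E_j$. The total delay has distribution $\eta=\eta_1*\dots*\eta_n$ and mean $E=\sum E_j$. For $f(x)=bx$ with $b>0$, system (\ref{eq:loop}) is, up to scaling, the linearization of a general cyclic system with negative feedback. Its characteristic equation is
\begin{equation}\label{eq:ce}
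P(s)+b\,\hat\eta(s)=0,\qquad P(s)=\prod_{j=1}^n(s+a_j),\qquad \hat\eta(s)=\int_0^\infty e^{-s\tau}d\eta(\tau).
\end{equation}

For one stage, the following is the main theorem of Bernard \cite{bernard}, published with Crauste in \cite{bc}.

\begin{theorem}[\cite{bernard,bc}]\label{th:old}
Let $n=1$, $a=a_1$, and $f(x)=bx$ with $b>|a|$. Assume $\int e^{\nu\tau}d\eta(\tau)<\infty$ for some $\nu>0$. The zero solution is asymptotically stable if $E<\arccos(-a/b)/\sqrt{b^2-a^2}$.
\end{theorem}

This bound is Hayes' threshold for a discrete delay \cite{hayes}. The case $a=0$ is due to Krisztin \cite{k90}, and symmetric distributions were treated in \cite{bbm,kk10}. Beyond scalar equations, the comparisons with a discrete delay that we know of restrict the distribution. Kiss and Krauskopf \cite{kk10,kk11} consider second-order equations with symmetric distributions, Atay \cite{atay} obtains a local comparison near a Hopf bifurcation, and Rateitschak and Wolkenhauer \cite{rw} study particular kernels in a two-stage loop.

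For nonlinear scalar equations, the classical global criteria are of ``$3/2$ type'' \cite{yorke,k91,ltt}. They allow feedbacks that we do not, such as time-dependent ones, but they stop short of the linear threshold, which is $bE=\pi/2$ when $a=0$. Whether stability for all linear feedbacks in a sector implies global stability for all nonlinear ones is Aizerman's problem. The answer is negative in general. The problem has been studied for short chains without delay \cite{trukhan} and for first-order equations with a discrete delay \cite{rasvan}.

Here we extend Theorem \ref{th:old} to all $n$ and to nonlinear feedback. Assume that the linear loop is stable without delay, that is, $P+b$ is a Hurwitz polynomial. If $b>|P(0)|$, let $\omega_c$ be the unique positive solution of $\prod_j(a_j^2+\omega_c^2)=b^2$, and put
\begin{equation}\label{eq:Estar}
E^*=\frac{\arccos\bigl(-\Re P(i\omega_c)/b\bigr)}{\omega_c}.
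\end{equation}
If $b\le|P(0)|$, put $E^*=\infty$. This is the exact threshold for discrete delays, and for $n=1$ it is the bound in Theorem \ref{th:old}. For all distributions with $E<E^*$, we prove the following.
\begin{itemize}
\item The linear loop is asymptotically stable, for any $n$ and any real $a_j$ (Theorem \ref{th:lin}).
\item If all $a_j\ge0$, the nonlinear loop is globally asymptotically stable for every $f$ with $0<f(x)/x\le b$ (Theorem \ref{th:main}). No monotonicity of $f$ is needed.
\item If $n=1$, global stability holds in the largest possible sector, $-a<f(x)/x\le b$, provided that for $a<0$ the slopes of $f$ also lie in $[-a,b]$ (Theorem \ref{th:scalar}). Without this proviso the statement is false, although it is true for a discrete delay (Theorem \ref{th:cex}).
\end{itemize}

Section \ref{s:pre} contains two general tools. Linear loops are treated in section \ref{s:lin}, nonlinear loops in section \ref{s:glob}, and the scalar equation in section \ref{s:scalar}. Section \ref{s:ex} gives examples.

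\section{Preliminary results}\label{s:pre}
Initial data $\varphi$ are bounded and continuous on $(-\infty,0]$, with the supremum norm. Our feedbacks grow at most linearly, so solutions exist for all $t\ge0$. Uniqueness is not needed. The loop is \emph{globally asymptotically stable} if zero is Lyapunov stable and every solution tends to zero. We call $\eta$ \emph{stable} if (\ref{eq:ce}) has no root with $\Re s\ge0$. This is equivalent to integrability of the resolvent \cite[Ch.~3]{gls}, and hence to asymptotic stability of the linear loop.

We write $\bar\eta(t)=\eta((t,\infty))$, so that $\int_0^\infty\bar\eta=E$. A hat denotes the Laplace transform, taken at $s=i\omega$ when no argument is shown. Convolutions are over $[0,t]$ unless stated otherwise.

Distributions with two delays, one of them zero, were identified as extremal in \cite{bernard}. The next lemma gives this idea a form that does not depend on the equation.

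\begin{lem}\label{l:two}
Let $\omega>0$. If $\hat\eta(i\omega)\ne1$, there are unique $p\in(0,1]$ and $v\in(0,2\pi)$ with $\hat\eta(i\omega)=1-p+pe^{-iv}$, and they satisfy $pv\le\omega E$.
\end{lem}

\begin{proof}
The ray from $1$ through $\hat\eta(i\omega)$ meets the unit circle at one other point $e^{-iv}$, which gives $p$ and $v$. Let $X\in[0,\pi)$ be $\omega\tau/2$ reduced modulo $\pi$. Then
\[
\int\sin^2X\,d\eta=p\sin^2\frac v2,\qquad \int\sin X\cos X\,d\eta=p\sin\frac v2\cos\frac v2 .
\]
Thus $\cot X$ has mean $\cot(v/2)$ under the probability measure $\sin^2X\,d\eta/(p\sin^2(v/2))$. As a function of $\cot X$, the quantity $X/\sin^2X$ has second derivative $2X-\sin2X>0$. Jensen's inequality gives $pv/2\le\int X\,d\eta\le\omega E/2$.
\end{proof}

The second tool is Popov's criterion \cite{popov}. We include the classical argument, arranged so that a finite mean delay suffices. Let $m$ be a finite signed measure on $[0,\infty)$ with total mass $m_0\ge0$, and let $G(s)=\hat m(s)/s$. Consider
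\begin{equation}\label{eq:lure}
x=\xi-m*Y,\qquad Y(t)=\int_0^ty,\qquad y=g(x),\qquad t\ge0,
\end{equation}
where $g$ is continuous, $0\le xg(x)\le kx^2$, and $\xi$ is Lipschitz with
\begin{equation}\label{eq:xi}
\|\xi\|_\infty+\|\dot\xi\|_1+\|\dot\xi\|_\infty\le A,\qquad\text{and also }\ \|\xi\|_2\le A\ \text{ if }m_0=0 .
\end{equation}

\begin{prop}\label{p:popov}
Suppose that $1/k+\Re[(1+iq\omega)G(i\omega)]\ge\eps$ for all $\omega>0$, with $q\ge0$ and $\eps>0$. Then $\|y\|_2+m_0\|Y\|_\infty\le CA$, where $C$ depends only on $k,q,\eps,m_0$.
\end{prop}

\begin{proof}
Let $y_T=y\mathbf 1_{[0,T]}$, with autocorrelation $c(t)=\frac1\pi\int_0^\infty|\hat y_T|^2\cos\omega t\,d\omega$. We have
\[
\int_0^Ty\,(m*Y)\,dt=\frac{m_0}2Y(T)^2+\lim_{\delta\downarrow0}\frac1\pi\int_\delta^\infty\Re G\,|\hat y_T|^2d\omega .
\]
Indeed, for $m=\delta_\tau$ both sides equal $\frac12Y(T)^2-\int_0^\tau c$, since $\Re G=-\sin(\omega\tau)/\omega$. The truncated integrals are bounded uniformly in $\tau$ and $\delta$, because $|\hat y_T|^2$ is smooth and integrable. The general case follows by integration in $\tau$.

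Next, $y(x-y/k)\ge0$ and $\int_0^Ty\dot x\ge-\int_0^{x(0)}g\ge-kA^2/2$. Inserting (\ref{eq:lure}) in $\int_0^Ty(x-y/k+q\dot x)$ and using Parseval's identity, we obtain
\[
\eps\|y_T\|_2^2+\frac{m_0}2Y(T)^2\le\frac{qk}2A^2+qA\|y_T\|_2+\int_0^Ty\xi .
\]
If $m_0=0$, the last integral is at most $A\|y_T\|_2$. If $m_0>0$, integration by parts bounds it by $A\max_{[0,T]}|Y|$. Since $T$ is arbitrary, the estimate follows in both cases.
\end{proof}

\section{Stability of linear loops}\label{s:lin}
Lemma \ref{l:two} bounds from below the mean delay that can produce a root $i\omega$. We show that the bound is smallest at $\omega_c$.

\begin{lem}\label{l:mono}
Let $P+b$ be Hurwitz and $b>|P(0)|$. For $0<\omega\le\omega_c$, write $-P(i\omega)/b=1-p+pe^{-iv}$ with $p\in(0,1]$ and $v\in(0,2\pi)$. Then $v<\pi$, $\Im P(i\omega)>0$, and $pv/\omega$ is a strictly decreasing function of $\omega$, equal to $E^*$ at $\omega_c$.
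\end{lem}

\begin{proof}
The representation exists because $|P(i\omega)|\le b$ and $P(i\omega)\neq-b$. The number $P(i\omega)+b=bp(1-e^{-iv})$ has argument $(\pi-v)/2\in(-\pi/2,\pi/2)$. Along the imaginary axis, the argument of a real monic Hurwitz polynomial starts from $0$ and increases strictly. Hence $v<\pi$, $v$ decreases strictly, and $\Im P(i\omega)=bp\sin v>0$.

By the Hermite--Biehler theorem \cite{gantmacher}, the odd part of a Hurwitz polynomial has only imaginary roots. Therefore
\[
\frac{\Im P(i\omega)}\omega=P'(0)\prod_l\Bigl(1-\frac{\omega^2}{\nu_l^2}\Bigr),\qquad P'(0)>0,\quad\nu_l>0 .
\]
This function is positive on $(0,\omega_c]$, so all $\nu_l$ exceed $\omega_c$ and it is nonincreasing there. It follows that
\[
\frac{pv}\omega=\frac{\Im P(i\omega)}{b\,\omega}\cdot\frac v{\sin v}
\]
decreases strictly. At $\omega_c$ we have $p=1$ and $\cos v=-\Re P(i\omega_c)/b$.
\end{proof}

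\begin{theorem}\label{th:lin}
Let $a_1,\dots,a_n$ be real and $b>0$.
\begin{enumerate}
\item[(i)] If $P+b$ is Hurwitz, every distribution with finite mean $E\le E^*$ is stable, with the single exception of $\delta_{E^*}$.
\item[(ii)] The discrete delay $\delta_E$ is stable if and only if $P+b$ is Hurwitz and $E<E^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that $\eta$ is not stable. As in \cite{bernard}, scale the delays and consider $P(s)+b\hat\eta(\rho s)$ for $0\le\rho\le1$. Its roots with $\Re s\ge0$ lie in the bounded set $|P(s)|\le b$. There is none for $\rho=0$ and at least one for $\rho=1$. By the argument principle, there is a root $i\omega$ for some $\rho\in(0,1]$. As $P(0)+b\ne0$, we may take $\omega>0$. Then $|P(0)|<|P(i\omega)|\le b$, so $E^*$ is finite and $\omega\le\omega_c$. Lemmas \ref{l:two} and \ref{l:mono} give
\[
E\ge\rho E\ge pv/\omega\ge E^* .
\]
If $E=E^*$, then $\rho=1$, $\omega=\omega_c$ and $\hat\eta(i\omega_c)=e^{-i\omega_cE^*}$. So $\eta$ is carried by the points $E^*+2\pi l/\omega_c$, $l=0,1,\dots$, and its mean forces $\eta=\delta_{E^*}$.

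(ii) This is the standard crossing argument \cite{cv}. A root $s=i\omega\ne0$ of $P(s)+be^{-sE}$ is simple, since $\Im(P'/P)\ne0$, and it satisfies
\[
\Re\Bigl(\frac{ds}{dE}\Bigr)^{-1}=-\Re\frac{P'(s)/P(s)+E}s=\sum_j\frac1{a_j^2+\omega^2}>0 .
\]
Whether $0$ is a root does not depend on $E$. So roots never leave the closed right half-plane as $E$ increases, and stability of $\delta_E$ implies that of $\delta_\tau$ for $0\le\tau\le E$. This proves necessity, and (i) gives sufficiency.
\end{proof}

\section{Global stability of nonlinear loops}\label{s:glob}
Let $0\le a_1\le a_j$ for all $j$, with at most one rate equal to zero; the order of the rates is irrelevant in the next two lemmas. Fix $E>0$ and put $\alpha_j(\omega)=\arg(a_j+i\omega)$. Define $\omega_0>0$, $b_0$ and $q$ by
\begin{equation}\label{eq:q}
\omega_0E+\sum_j\alpha_j(\omega_0)=\pi,\qquad b_0=|P(i\omega_0)|,\qquad
q=\frac{\sum_j(a_j^2+\omega_0^2)^{-1}}{E+\sum_ja_j(a_j^2+\omega_0^2)^{-1}} .
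\end{equation}
Thus $b_0$ is the critical gain for the discrete delay $E$. We show that Popov's inequality holds up to this gain, first for the discrete delay and then for all distributions. The quantities (\ref{eq:q}) are continuous in the rates, so we may assume $a_1>0$ in both proofs. Write
\[
M(\omega)=\frac{1+iq\omega}{P(i\omega)}=Re^{-i\gamma},\qquad\gamma=\sum_j\alpha_j-\psi,\qquad\psi=\arctan q\omega .
\]
Since $q\le1/a_1$, we have $\psi\le\alpha_1$, and $R=|M|$ is nonincreasing in $\omega$.

\begin{lem}\label{l:disc}
$\Re[M(\omega)e^{-i\omega E}]\ge-1/b_0$ for all $\omega>0$.
\end{lem}

\begin{proof}
It is enough to prove the same statement for $E=0$ and $n\ge4$. Indeed, we can then apply it to $P(s)(1+sE/N)^N$ and let $N\to\infty$, and the corresponding $\omega_0,b_0,q$ converge to those in (\ref{eq:q}).

Let $E=0$ and $H=-\Re M=-R\cos\gamma$. With $\Theta=\sum\alpha_j$ we have $H=-(\cos\Theta+q\omega\sin\Theta)/|P|$. The definition of $q$ says that $(\log|P|)'=q\omega\Theta'$ at $\omega_0$. Hence $H(\omega_0)=1/b_0$ and $H'(\omega_0)=0$. We must show that this critical point is the global maximum.

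With $\lambda=\omega^2$, we can write $H=-W(\lambda)/\prod(\lambda+a_j^2)$, where $W=\Re[(1-iq\omega)P(i\omega)]$ is a polynomial in $\lambda$ of degree at most $\lfloor(n+1)/2\rfloor$ and $W(0)>0$. The angle $\gamma\ge0$ goes from $0$ to $(n-1)\pi/2$, so it crosses $\lfloor(n-1)/2\rfloor$ odd multiples of $\pi/2$. This accounts for all roots of $W$ but at most one. So all roots $\lambda_l$ are real, and at most one is negative. Also $\gamma=\pi/2$ has just one solution $\omega_-$, since the number of solutions, with multiplicity, is odd and less than three.

Let $\omega_1$ be the first solution of $\gamma=\pi$. Then $H\le0$ on $(0,\omega_-]$, and $H\le R(\omega_1)=H(\omega_1)$ on $[\omega_1,\infty)$. On $(\omega_-,\omega_1]$, which contains $\omega_0$, we have $H>0$. It suffices to show that every critical point in this interval is a strict local maximum, for then there is only one.

Put $D=\lambda\,d/d\lambda$, $u_l=\lambda/(\lambda-\lambda_l)$ and $s_j=\lambda/(\lambda+a_j^2)\in(0,1)$. Then
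\[
D\log H=\sum_lu_l-\sum_js_j,\qquad D^2\log H=\sum_lu_l(1-u_l)-\sum_js_j(1-s_j).
\]
Let $\varrho$ be the $1$-periodic function equal to $u(1-u)$ on $[0,1]$. It is even. It is also subadditive: for $u,u'\in[0,1]$, the difference $\varrho(u)+\varrho(u')-\varrho(u+u')$ is $2uu'$ or $2(1-u)(1-u')$. If $\lambda_l>0$, then $u_l\notin[0,1]$ and
\[
-u_l(1-u_l)>\operatorname{dist}(u_l,[0,1])\ge\varrho(u_l).
\]
So $D^2\log H<0$ if there is no negative root. If there is one, $\lambda_0$, then $u_0\in(0,1)$. At a critical point $u_0=\sum s_j-\sum_{l\ne0}u_l$, whence
\[
u_0(1-u_0)=\varrho(u_0)\le\sum_js_j(1-s_j)+\sum_{l\ne0}\varrho(u_l).
\]
Again $D^2\log H<0$.
\end{proof}

\begin{lem}\label{l:gen}
If $\eta$ has mean at most $E$, then $\Re[M(\omega)\hat\eta(i\omega)]\ge-1/b_0$ for all $\omega>0$.
\end{lem}

\begin{proof}
Let $\omega_1$ be the first solution of $\gamma+\omega E=\pi$. Lemma \ref{l:disc} gives $R(\omega_1)\le1/b_0$, which settles $\omega\ge\omega_1$. By Lemma \ref{l:two}, it remains to show that
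\[
H=-R\bigl[(1-p)\cos\gamma+p\cos(\gamma+v)\bigr]
\]
is at most $1/b_0$ on the compact set $0\le\omega\le\omega_1$, $0\le p\le1$, $0\le v\le2\pi$, $pv\le\omega E$. Suppose that the maximum is larger, and consider a maximum point.

There $0<\omega<\omega_1$, so $0<\gamma<\gamma+\omega E<\pi$. We may assume $\gamma+v\le\pi$, since lowering $v$ to $\pi-\gamma$ does not decrease $H$. If $v\le\omega E$, then $H\le-R\cos(\gamma+\omega E)\le1/b_0$ by Lemma \ref{l:disc}. So $v>\omega E$. As $H$ increases strictly with $p$, we get $p=\omega E/v\in(0,1)$. Thus $(\omega,v)$ is an unconstrained local maximum of
\[
H=R\,(\omega E\sigma-\cos\gamma),\qquad\sigma=\frac1v\int_\gamma^{\gamma+v}\sin t\,dt .
\]
The condition $\partial_vH=0$ reads $\sigma=\sin(\gamma+v)$. Strict concavity of the sine gives $2\sigma>\sin\gamma+\sin(\gamma+v)$. Therefore
\begin{equation}\label{eq:sigma}
\sigma=\sin(\gamma+v)>\sin\gamma,\qquad\text{and so}\qquad2\gamma+v<\pi .
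\end{equation}

We now show that $\partial_\omega H>0$. Split $\gamma=\gamma_1+\gamma_2$, with $\gamma_1=\alpha_1-\psi$ and $\gamma_2=\sum_{j\ge2}\alpha_j$. Both lie in $[0,\pi/2)$. From
\[
-\frac{\omega M'}M=i\sin\gamma_1\,e^{-i(\alpha_1+\psi)}+i\sum_{j\ge2}\sin\alpha_j\,e^{-i\alpha_j}
\]
we obtain $\omega\,\partial_\omega H=R\,[(1-p)J(0)+pJ(v)+pv\sigma]$, where
\[
J(t)=\sin\gamma_1\sin(2\alpha_1+\gamma_2+t)+\sum_{j\ge2}\sin\alpha_j\sin(\alpha_j+\gamma+t).
\]
Let $0\le t\le v$. By (\ref{eq:sigma}), $\gamma_1\le\alpha_j+\gamma+t\le\pi-\gamma_1$ for $j\ge2$. So the sum is at least $\sin\gamma_1\sum_{j\ge2}\sin\alpha_j\ge\sin\gamma_1\sin\gamma_2$. Since $0\le2\alpha_1\le\pi$, we also have $\sin(2\alpha_1+\gamma_2+t)\ge-\sin\gamma_2-t$. Hence $J(t)\ge-t\sin\gamma_1$, and
\[
\omega\,\partial_\omega H\ge R\,pv\,(\sigma-\sin\gamma_1)>0
\]
by (\ref{eq:sigma}). This contradicts maximality.
\end{proof}

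\begin{theorem}\label{th:main}
Let $a_1,\dots,a_n\ge0$, let $P+b$ be Hurwitz, and let $E<E^*$. If $0<f(x)/x\le b$ for $x\ne0$, then the loop (\ref{eq:loop}) is globally asymptotically stable. Moreover $|x_j(t)|\le C\|\varphi\|$, with $C$ independent of $f$.
\end{theorem}

\begin{proof}
Since $P'(0)>0$, at most one rate vanishes. Let $l$ be its index, with $l=\infty$ if there is none. In (\ref{eq:q}), increase $E$ slightly if necessary so that $0<E<E^*$. Then $b<b_0$. This is clear if $b\le P(0)$. Otherwise Lemma \ref{l:mono} gives $\sum\alpha_j(\omega_c)=\pi-\omega_cE^*<\pi-\omega_cE$, so $\omega_c<\omega_0$. By Lemma \ref{l:gen}, $G=\hat\eta/P$ satisfies the inequality of Proposition \ref{p:popov} with $k=b$ and $\eps=1/b-1/b_0$.

Put $y=f(x_n)$, $x_0=-y$ and $e_j(t)=e^{-a_jt}$. For $t\ge0$,
\[
x_j=x_j(0)e_j+e_j*(h_j+\eta_j*x_{j-1}),
\]
where the contribution $h_j$ of the initial data satisfies $|h_j|\le C\|\varphi\|\bar\eta_j\in L^1\cap L^\infty$. Iterating, we get
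\[
x_j=\xi_j-r_j*y,\qquad r_j=e_1*\eta_1*\dots*e_j*\eta_j .
\]
Every $e_j$ decays exponentially, except $e_l=1$. Consequently $r_j(t)=m_j([0,t])$ for a finite measure $m_j$, so that $r_j*y=m_j*Y$. The function $\xi_j$ is bounded and $\dot\xi_j\in L^1\cap L^\infty$. For $j<l$, both $r_j$ and $\xi_j$ lie in $L^1\cap L^\infty$, and $\xi_j\to0$. All these norms of $\xi_j$ and $\dot\xi_j$ are at most $C\|\varphi\|$. The mass of $m_n$ is zero if $l=\infty$ and positive otherwise.

Proposition \ref{p:popov} gives $\|y\|_2\le C\|\varphi\|$. For $j<l$, the function $r_j*y$ is a convolution of two $L^2$ functions, so $|x_j|\le C\|\varphi\|$ and $x_j\to0$. This finishes the case $l=\infty$.

If $l<\infty$, we also have $\|Y\|_\infty\le C\|\varphi\|$, so $|x_j|\le C\|\varphi\|$ for all $j$. Then $\dot x_n$ is bounded and $y\in L^2$ is uniformly continuous. Hence $y\to0$ and $x_n\to0$. Now $\dot x_l=h_l+\eta_l*x_{l-1}\to0$. By dominated convergence and induction, $a_{l+1}\cdots a_jx_j-x_l\to0$ for $j\ge l$. Taking $j=n$ gives $x_l\to0$, and then $x_j\to0$ for all $j$.
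\end{proof}

Since $f(x)=bx$ is an admissible feedback, Theorems \ref{th:lin} and \ref{th:main} combine into an exact criterion.

\begin{cor}
Fix the rates $a_j$, the gain $b>0$ and the means $E_j$. The following are equivalent.
\begin{enumerate}
\item[(i)] The linear loop with the discrete delays $E_j$ is asymptotically stable.
\item[(ii)] The linear loop is asymptotically stable for all distributions with means $E_j$.
\end{enumerate}
If all $a_j\ge0$, they are also equivalent to:
\begin{enumerate}
\item[(iii)] The loop is globally asymptotically stable for all distributions with means $E_j$ and all $f$ with $0<f(x)/x\le b$.
\end{enumerate}
\end{cor}

\section{Global stability of the scalar equation}\label{s:scalar}
Theorem \ref{th:old} allows $a<0$. We now examine, on its whole range $|a|<b$, the equation
\begin{equation}\label{eq:sc}
\dot x=-ax-\int_0^\infty f\bigl(x(t-\tau)\bigr)\,d\eta(\tau),\qquad-a<\frac{f(x)}x\le b\quad(x\ne0).
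\end{equation}
The lower bound cannot be relaxed, because a solution of $f(x)=-ax$ is a steady state.

Rescale time so that $E^*=1$. Then $b=\theta/\sin\theta$ and $a=-\theta\cot\theta>-1$, where $\theta=\omega_c\in(0,\pi)$. Put
\[
k=b+a,\qquad\beta=b-a=\theta\cot\frac\theta2,\qquad\kappa=\frac k{b^2+a}\in(0,1),
\]
so that $k\beta=\theta^2$. Let $E<1$, let $w(s)=(1-\hat\eta(s))/s$ be the transform of $\bar\eta$, and set
\[
G(s)=\frac{\hat\eta(s)}{s(1+aw(s))}.
\]
The factor $1+aw$ has no zero with $\Re s\ge0$. For $a<0$, this holds because $|aw|<1$. For $a\ge0$, it holds because $|s+a|>a|\hat\eta(s)|$ when $s\ne0$, and $w(0)=E\ge0$.

\begin{lem}\label{l:sc}
There is $\eps>0$ such that, for all $\omega>0$,
\begin{align}
\Re[1+(k+i\kappa\omega)G]&\ge\eps&&\text{if $a\ge0$ or $\eta$ is a Dirac mass},\label{eq:f1}\\
\Re[(1+i\kappa\theta/k)(1+kG)]&\ge\eps(1+1/\omega)&&\text{if $a<0$}.\label{eq:f2}
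\end{align}
\end{lem}

\begin{proof}
If $w(i\omega)=0$, then $G=1/(i\omega)$ and both left sides are at least $1$. Otherwise write $2/w=B+i\Omega$. In the notation of Lemma \ref{l:two}, $\Omega=\omega/p$, $B=\Omega\cot(v/2)$ and $v<\Omega$. Hence
\begin{equation}\label{eq:reg}
B>\Omega\cot(\Omega/2)\quad\text{whenever }\Omega<2\pi .
\end{equation}
Put $d=1/p-1\ge0$, $\Delta=(B+2a)^2+\Omega^2$, and
\[
S=(B-\beta)^2+\Omega^2-\theta^2,\qquad Q=B(B+2a)-\Omega^2 .
\]
From $i\omega G=(B+i\Omega-2i\omega)/(B+2a+i\Omega)$ we find
\begin{equation}\label{eq:SQ}
\Delta\Re(1+kG)=S+2akd,\qquad\Delta\Re(i\omega G)=Q+2\Omega\omega d .
\end{equation}
The main step is to prove that
\begin{equation}\label{eq:key}
S+\kappa Q>2\kappa(B-\beta)^2 .
\end{equation}

For $0<t<2\pi$, let $u=t\cot(t/2)$ and $W=u^2+t^2=t^2/\sin^2(t/2)$. Then $u$ decreases from $2$ to $-\infty$, with $tu'=u-W/2$ and $tW'=W(2-u)$. Thus $dW/du=-2\Lambda$, where $\Lambda=W(2-u)/(W-2u)>0$, and
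\[
t(\log\Lambda)'=\frac{W-4}{2(2-u)}-\frac{2u(2-u)}{W-2u}.
\]
The series $u=2-\sum_{j\ge1}c_jt^{2j}$ has $c_j>0$, and $W=4+2\sum(2j-1)c_jt^{2j}$. Hence $W-4\ge2(2-u)$ and $W-2u\ge4(2-u)$. The first fraction is therefore at least $1$, and the second is less than $1$. So $W$ is a decreasing convex function of $u$. Its tangent $\ell$ at $u=\beta$ has slope $-2b(2-\beta)/(b-1)$. We have the identity
\[
S+\kappa Q=2\kappa(B-\beta)^2+(1-\kappa)\bigl[B^2+\Omega^2-\ell(B)\bigr],
\]
since the quadratic and linear terms agree and both sides vanish at $(\beta,\theta)$. If $B<2$, then (\ref{eq:reg}) gives $B^2+\Omega^2>W(B)\ge\ell(B)$. If $B\ge2$, then $B^2+\Omega^2>4\ge\ell(2)\ge\ell(B)$. This proves (\ref{eq:key}).

By (\ref{eq:SQ}), $\Delta$ times the left side of (\ref{eq:f1}) equals $S+\kappa Q+2d(ak+\kappa\Omega\omega)$. For a Dirac mass $d=0$, so in both cases of (\ref{eq:f1}) this exceeds $2\kappa(B-\beta)^2$. The left side of (\ref{eq:f1}) is thus positive and continuous. Its lower limit as $\omega\to0$ is positive, because $B+i\Omega\to2/E>\beta$ (or $w\equiv0$, if $E=0$). Its lower limit at infinity is at least $1-\kappa$. This proves (\ref{eq:f1}).

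Now let $a<0$, so that $\theta<\pi/2$. By (\ref{eq:SQ}) and $1/\omega=(1+d)/\Omega$, $\Delta$ times the left side of (\ref{eq:f2}) equals
\[
\Bigl(S+\frac\theta\Omega\kappa Q\Bigr)+\frac{d\kappa\theta}\Omega\bigl[B^2+\Omega^2+2a(B+c\,\Omega)\bigr],\qquad
c=\frac{b^2+a}\theta=\frac2{\sin^2\theta}\int_0^\theta\sin^2t\,dt .
\]
The first term is positive. For $\Omega\ge\theta$, this follows from (\ref{eq:key}) and $S\ge0$. For $\Omega<\theta$, it follows from (\ref{eq:key}) and $Q>0$, since (\ref{eq:reg}) then gives $B>\beta$.

For the second term, note that $c\le\theta$, because $c\theta=\theta^2+a(1+a)$. Inserting the factor $\cos t/\cos\theta\ge1$ in the integral gives $c\le\frac23\tan\theta$. Since $|a|\le1-\theta^2/3$, we get
\[
a^2c^2\le\tfrac23|a|\theta^2\le2|a|(1-|a|),\qquad\text{so}\qquad a^2(1+c^2)<1 .
\]
As $B^2+\Omega^2=4/|w|^2\ge4$, the Cauchy--Schwarz inequality shows that the bracket is positive. Finally, the left side of (\ref{eq:f2}) is asymptotic to $\kappa\theta/((1+aE)\omega)$ as $\omega\to0$, and tends to $1$ at infinity. This proves (\ref{eq:f2}).
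\end{proof}

\begin{theorem}\label{th:scalar}
Let $|a|<b$ and $E<\arccos(-a/b)/\sqrt{b^2-a^2}$. Equation (\ref{eq:sc}) is globally asymptotically stable in each of the following cases:
\begin{enumerate}
\item[(i)] $a\ge0$;
\item[(ii)] $\eta$ is a Dirac mass;
\item[(iii)] all difference quotients of $f$ lie in $[-a,b]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g(x)=f(x)+ax$ and $y=g(x)$, so that $0<g(x)/x\le k$. The equation reads
\[
\dot x+a\,\bar\eta*\dot x=h-\eta*y,\qquad|h|\le C\|\varphi\|\bar\eta .
\]
Since $1+aw\ne0$ for $\Re s\ge0$, the Paley--Wiener theorem \cite[Ch.~2]{gls} shows that $1/(1+aw)$ is the transform of a finite measure on $[0,\infty)$. Convolving with this measure and integrating, we obtain (\ref{eq:lure}) and (\ref{eq:xi}), with $m_0=1/(1+aE)>0$ and $A=C\|\varphi\|$.

In cases (i) and (ii), inequality (\ref{eq:f1}) allows us to apply Proposition \ref{p:popov} with $q=\kappa/k$. So $|x|\le CA$ and $y\in L^2$, and $x\to0$ as in Theorem \ref{th:main}.

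In case (iii) we may assume $a<0$. Inequality (\ref{eq:f2}) is an off-axis circle condition \cite{cn}, and we use the multiplier method of Zames and Falb \cite{zf}. Both $g$ and $\tilde g(x)=kx-g(x)$ are nondecreasing. So $\Psi(x)=\int_0^xg\,d\tilde g$ is nonnegative, and $g(x)[\tilde g(x)-\tilde g(x')]\ge\Psi(x)-\Psi(x')$. With $\zeta=\tilde g(x)$ extended by zero to $t<0$, this gives
\[
\int_0^Ty(t)\bigl[\zeta(t)-\zeta(t-\sigma)\bigr]dt\ge0\qquad\text{for all }\sigma,T>0 .
\]
By (\ref{eq:lure}) and Parseval's identity,
\[
\Re\int_0^\infty(1-e^{-i\omega\sigma})\bigl[k\hat\xi-(1+kG)\hat y_T\bigr]\overline{\hat y_T}\,d\omega\ge0,
\]
where $\hat\xi=\bigl(\xi(0)+\int_0^\infty e^{-i\omega t}\dot\xi\,dt\bigr)/(i\omega)$ satisfies $|\hat\xi|\le A/\omega$.

Choose $\alpha\in(0,1)$ with $\tan(\pi\alpha/2)=\kappa\theta/k$, and integrate against $\sigma^{-1-\alpha}d\sigma$. Fubini's theorem applies because $y_T$ has bounded variation, so $\hat y_T=O(1/(1+\omega))$. The factor $1-e^{-i\omega\sigma}$ becomes a positive multiple of $\omega^\alpha(1+i\kappa\theta/k)$. Then (\ref{eq:f2}) yields
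\[
\int_0^\infty(1+\omega)\omega^{\alpha-1}|\hat y_T|^2d\omega\le CA\int_0^\infty\omega^{\alpha-1}|\hat y_T|\,d\omega .
\]
As $\omega^{\alpha-1}/(1+\omega)$ is integrable, Cauchy--Schwarz bounds the left side by $CA^2$. The weight on the left is at least $1$, so $\|y\|_2\le CA$. Then $\|\dot x\|_2=\|\dot\xi-m*y\|_2\le CA$, and
\[
\int_0^{x(t)}g\le\int_0^{x(0)}g+\|y\|_2\|\dot x\|_2\le CA^2 .
\]
The function $\int_0^xg$ is convex and positive for $x\neq0$, so zero is stable and $x$ is bounded. Since $\dot x\in L^2$, the function $y\in L^2$ is uniformly continuous. Hence $y\to0$ and $x\to0$.
\end{proof}

It is natural to expect that none of the conditions (i)--(iii) is needed. This is false: when $a<0$, spreading a discrete delay can destroy global stability.

\begin{theorem}\label{th:cex}
Let $b=1/2$ and $E=2$, so that $E=1/b<E^*$ whenever $|a|<b$. There are $a\in(-b,0)$, a distribution $\eta$ with two atoms and mean $E$, and a smooth odd $f$ with $-a<f(x)/x\le b$, such that (\ref{eq:sc}) has a solution that does not tend to zero.
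\end{theorem}

\begin{proof}
We build a weakly damped oscillator that gains energy on each round trip across a row of bumps in $f$. There are two parameters: a large integer $N$, and then a small $\eps>0$. The constants $c_j>0$ and those in $O(1/N)$ are absolute. The symbols $o(1)$ and $O(\eps)$ refer to $\eps\to0$ with $N$ fixed.

\emph{The distribution.} Let $L=2N^3$ and $\eta=(1-1/L)\delta_1+(1/L)\delta_{L+1}$. Then $K=\bar\eta/2$ is a probability density with mean $\mu=(L+3)/4$. Let $U=\sum_{j\ge0}K^{*j}=\delta_0+u(t)dt$ be its renewal measure. Since $K$ is bounded with compact support, and the only zero of $1-\hat K$ in $\Re s\ge0$ is a simple one at $0$, the function $u-1/\mu$ decays exponentially.

Split $K=K_0+K_1$, with $K_0=\frac12\mathbf 1_{[0,1)}$ and $K_1\le1/(2L)$. The measure $U_0=\sum K_0^{*j}$ has mass $2$, and density at most $\sum_{j\ge t}2^{-j}\le2^{1-t}$ at $t>0$. In $U=U_0+U_0*K_1*U$, the last term has density at most $U([0,t])/L$. Gronwall's lemma gives $U([0,t])\le2e^{t/L}$. Every renewal measure satisfies $U([t,t+r])\le U([0,r])$. Therefore
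\begin{equation}\label{eq:U}
U([t,t+L/4])<2.6\quad(t\ge0),\qquad u(t)\le2^{1-t}+2.6/L\quad(0<t\le L/4).
\end{equation}

\emph{The feedback.} Let $\chi$ be smooth, with support and values in $[0,1]$ and integral $1/2$. Let $g$ be the odd function with
\[
g(x)=\sum_{l=0}^{N^2-1}\chi(x-1/\eps-lN),\qquad x\ge0 .
\]
We call $[1/\eps,1/\eps+N^3]$ the band. Put $a=2\eps-1/2$ and $f(x)=(\mu\eps^2-a)x+g(x)$. Since $0\le g(x)/x\le\eps$, the sector condition holds when $\mu\eps\le1$. With convolutions over the whole past, the equation becomes
\begin{equation}\label{eq:ren}
\dot x=K*\dot x-h,\qquad h=4\eps K*\dot x+\mu\eps^2\eta*x+\eta*g(x).
\end{equation}
Let $\mathcal S$ be the set of $C^1$ histories on $[-L-1,0]$ with $x(0)=0$ and $10\le\dot x\le L$. We show that a solution starting in $\mathcal S$ crosses the band and later has its history in $-\mathcal S$. As $f$ is odd, this repeats forever and proves the theorem. All estimates are uniform on $\mathcal S$.

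\emph{Motion outside the band.} Let $V=\mu^{-1}\bar K*\dot x$, where $\bar K(t)=\int_t^\infty K$. This is an average of past velocities, and $\mu\dot V=-h$. Solving (\ref{eq:ren}) by means of $U$, and using the decay of $u-1/\mu$, gives
\begin{equation}\label{eq:relax}
|\dot x(t)-V(t)|\le Ce^{-\nu t}+C\sup_{0\le t'\le t}e^{-\nu(t-t')}|h(t')|,
\end{equation}
with $C,\nu>0$ depending only on $N$. Put $X=\eps x$. While $X$ and $\dot x$ stay bounded, $h=O(\eps)$, except during a visit to the band and for a time $L+1$ afterwards. By (\ref{eq:relax}) and Gronwall's lemma, between visits $(X,V)$ follows a solution of
\begin{equation}\label{eq:slow}
X'=V,\qquad V'=-X-4V/\mu
\end{equation}
up to $o(1)$, on bounded intervals of the slow time $\eps t$.

\emph{Crossing the band.} Suppose that $x$ reaches the band with velocity $\pm W+o(1)$ over the preceding time $L+1$, where $W\ge6$. Let $y=g(x)\in[0,1]$ from then on. On bounded time intervals, (\ref{eq:ren}) gives
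\[
\dot x=\pm W-e+o(1),\qquad e=U*\eta*y .
\]
By (\ref{eq:U}), $0\le e<2.6$ as long as $y$ is supported in a time interval of length $L/4$. So the speed stays in $[W-3,W+3]$, the band is crossed in less than $L/4$, and $x$ then keeps moving away from it. With $I=\int y\,dt$, we have
\[
\frac{N^2}{2(W+3)}\le I\le\frac{N^2}6,\qquad\pm\frac{N^2}2=\int y\dot x=\pm WI-\int ye+o(1).
\]
The crossing changes $V$ by $-I/\mu+o(1)$. It therefore changes $V^2$ by
\[
\mp\frac{N^2}\mu+\Gamma+o(1),\qquad\Gamma=\frac{I^2}{\mu^2}-\frac2\mu\int ye .
\]
Both $N^2/\mu$ and $\Gamma$ are $O(1/N)$.

Suppose also that $W\le12$. Two instants spent on the same bump differ by less than $1$, and $U*\eta$ has no mass on $[0,1)$. Two instants on different bumps differ by an amount in $[(N-1)/15,L/4]$. There the density of $U*\eta$ is at most $3/L$ for large $N$, by (\ref{eq:U}). Thus $\int ye\le3I^2/(2L)$, and
\[
\Gamma\ge\frac{I^2}\mu\Bigl(\frac4{L+3}-\frac3L\Bigr)\ge c_1\frac NL .
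\]

\emph{Energy balance.} The energy $X^2+V^2$ starts at a value $\mathcal E_0\in[100,L^2]$. For large $N$, the solution makes a half turn of (\ref{eq:slow}), crosses the band once in each direction with $W\ge6$, and returns to $X=0$ with energy $\mathcal E_1$. The damping in (\ref{eq:slow}) removes between $c_2\mathcal E_0/L$ and $c_3\mathcal E_0/L$. The terms $\mp N^2/\mu$ cancel. Up to $o(1)$,
\[
(1-c_3/L)\mathcal E_0-1\le\mathcal E_1\le(1-c_2/L)\mathcal E_0+1 .
\]
If $\mathcal E_0\le121$, then $W\le12$ at both crossings, and moreover
\[
\mathcal E_1\ge\mathcal E_0+(2c_1N-121c_3)/L-o(1).
\]
So for $N$ large and $\eps$ small, $\mathcal E_1$ lies in a fixed compact subinterval of $(100,L^2)$. By (\ref{eq:relax}), the history at the return time belongs to $-\mathcal S$.
\end{proof}

In this example $a/b$ is close to $-1$. We do not know whether the slope condition is needed when $a/b$ is negative and close to $0$, nor whether Theorem \ref{th:scalar} has a counterpart for $n\ge2$.

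\section{Boundary of stability}\label{s:ex}

\subsection{No instantaneous term}
For $n=1$ and $a=0$, Theorem \ref{th:main} gives global stability whenever $0<f(x)/x\le b$ and $bE<\pi/2$. For a saturating feedback such as $f(x)=b\tanh x$, the discrete delay is linearly unstable once $bE>\pi/2$. So the linear bound of \cite{k90} is also the sharp distribution-independent bound for global stability.

\subsection{Equal rates}
Let $a_1=\dots=a_n=1$ and $b>1$. Then $\omega_c=\sqrt{b^{2/n}-1}$, the polynomial $P+b$ is Hurwitz exactly when $n\arctan\omega_c<\pi$, and
\[
E^*=\frac{\pi-n\arctan\omega_c}{\omega_c}.
\]
For instance, a three-stage loop with $0<f(x)/x\le2\sqrt2$ is globally stable as soon as its three mean delays add up to less than $\pi/4$.

\subsection{Goodwin loops}
Suppose that the first stage is produced at a strictly decreasing rate $F(z)$, where $z$ is the end product, with steady state $\bar z$. Then $f(x)=F(\bar z)-F(\bar z+x)$. Theorem \ref{th:lin} applies to the linearization, with the tangent slope $b=|F'(\bar z)|$. Theorem \ref{th:main} gives global stability with the largest chord slope,
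\[
b=\sup_{z\ne\bar z}\frac{F(\bar z)-F(z)}{z-\bar z}.
\]
The two bounds on $E$ coincide when no chord from the steady state is steeper than the tangent. When some chord is steeper, as in Wright's equation, our results do not decide whether local stability implies global stability.

\end{document}
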